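# Entropic Activation with a Running Trap Exponent in a Continuous Landscape

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the aging dynamics of a tracer that makes Gaussian Metropolis moves in an $N$-dimensional funnel, for $N\to\infty$ and times $t=e^{Ns}$. The basin aging function follows the arcsine law of the Trap Model, with an exponent that depends on the age: $\mu=1-(\beta/\beta_c-1)/m$, where $\operatorname{artanh}m-m/2=s$. Activation starts at a sharp transition in time, and the threshold radius is proportional to the step size. The exponent $2-\beta/\beta_c$ found in simulations, which we prove at fixed $N$, is the endpoint $s\to\infty$. We also obtain the residence-time distribution and the spatial autocorrelation in closed form. The results extend to general radial wells, including the harmonic and Coulomb ones.

## I. Introduction

Deep in the glassy regime, relaxation proceeds through rare activated events. Mean-field models of size $N$ display such events on times exponential in $N$. The reference description of these times is the Trap Model (TM) [1]. There, the probability of staying in one trap from $t_w$ to $(1+w)t_w$ tends to the arcsine law

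$$H_\mu(w)=\frac{\sin\pi\mu}{\pi}\int_w^\infty\frac{du}{(1+u)u^\mu},\qquad 0<\mu<1. \tag{1}$$

This law has been proved for the Random Energy Model (REM), where $\mu$ depends on the time scale [2].

Aging can also occur without energy barriers, because downhill moves become scarce. The Step Model (SM) of Barrat and Mézard [3] isolates this mechanism. Bertin [4] showed that it changes character at half the glass temperature. Cammarota and Marinari [5] found that it obeys Eq. (1) with $\mu=2-\beta/\beta_c$ when traps are defined as excursions below a threshold. Sollich [6] studied its observables that decorrelate only partly at each jump. Entropic aging is also known for harmonic oscillators under small parallel Monte Carlo moves [7].

Carbone, Astuti and Baity-Jesi [8] embedded the SM in Euclidean space, as a tracer in a logarithmic funnel. With global updates their model is the SM. With local updates, their simulations gave the same exponent, and their calculation gave the same threshold for every step size. They concluded that entropic activation is insensitive to the update rule, and left power-law potentials open. The funnel has since served as the reference model of entropic activation [9,10]. To our knowledge, its local dynamics has not been solved.

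We solve it here. At fixed $N$ we prove the aging law reported in Ref. [8]. Our main result concerns $N\to\infty$ with $\ln t_w\propto N$, the usual limit for activated dynamics. There the arcsine law survives, but the exponent and the threshold differ from those of the SM.

Section II describes the geometry of a local move, and Sec. III defines the model and the limits. Section IV gives the threshold and the correlation functions, and Sec. V the trap-like behavior. Section VI discusses the results. The proofs are in the appendices.

## II. Dimensionality and Entropic Effects

A local move adds to each of the $N\ge2$ coordinates of $\mathbf x$ an independent centered Gaussian of variance $\delta^2$. Its typical length is $\ell=\delta\sqrt N$. We write $r=|\mathbf x|$ and $\xi=N\ln r$.

The proposed radius $r'$ follows a noncentral chi law. In the variable $\xi$, its density is exactly

$$q(\xi,\xi')=e^{(\xi'-\xi)/2}\,h\Big(\frac{\xi+\xi'}2\Big)\,e^{-(r-r')^2/2\delta^2},\qquad h(\xi)=\frac uN e^{-u}I_{N/2-1}(u), \tag{2}$$

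where $u=r^2/\delta^2$ and $I_\nu$ is the modified Bessel function. The function $h$ sets the probability of moving inwards. For $N\to\infty$ at fixed $r/\ell$ (Appendix A),

$$\frac{d\ln h}{d\xi}\to m(r)=\sqrt{1+\frac{4r^4}{\ell^4}}-\frac{2r^2}{\ell^2}, \tag{3}$$

$$-\frac{\ln h}{N}\to S(m)=\operatorname{artanh}m-\frac m2 . \tag{4}$$

Global updates have $h=e^\xi$, which corresponds to $m=1$. For local updates, $m$ decreases from 1 at $r\ll\ell$ to 0 at $r\gg\ell$. A local move therefore acts as a global one only when it is much longer than the distance to the center.

## III. Physical Model

The tracer lives in the unit ball, with energy $E=NV(r)$, and starts from a uniformly random point. Proposals that leave the ball are rejected. The others are accepted with probability $\min(1,e^{-\beta\Delta E})$. Each proposal takes one unit of time.

Potential and temperature enter only through

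$$b(r)=\beta rV'(r),$$

which we assume continuous and positive on $(0,1]$. The funnel of Ref. [8] is $V=\beta_c^{-1}\ln r$, for which $b=\beta/\beta_c$.

Given $s$, we define the radius $\rho$ by

$$S(m(\rho))=s . \tag{5}$$

We consider three limits.

- **(I) Exponential times.** $N\to\infty$ with $\ell$ fixed and $N^{-1}\ln t_w\to s>S(m(1))$. The potential is arbitrary, provided that $b>1$ on $[\rho,1]$.
- **(II) Small steps.** The funnel with $\beta>\beta_c$, for $N\to\infty$, $\ell\to0$, $\ln\ell=o(N)$ and $N^{-1}\ln t_w\to s>0$. This includes $\delta\propto N^{-\zeta}$ for all $\zeta>1/2$. Limits of radii are taken in units of $\ell$.
- **(III) Fixed size.** The funnel with $\beta>\beta_c$, for fixed $N$ and $\delta$ and $t_w\to\infty$.

In (I) and (II), the constants $m$ and $b$ denote $m(\rho)$ and $b(\rho)$. In (III), $m=1$. We set

$$\mu=1-\frac{b-1}{m},\qquad A=\frac{1+m}{2m},\qquad B=A-\mu . \tag{6}$$

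Thus $\mu<1\le A$ and $B>0$.

Let $\tau(r)$ be the mean residence time in a configuration of radius $r$. We study three aging functions on the interval $[t_w,(1+w)t_w]$, with $w>0$ fixed:

- $\Pi_C(w)$ is the probability that no move is accepted.
- $Q(w)$ is the mean cosine of the angle between the initial and final positions.
- $\Pi_B(w)$ is the probability that $r<r_B$ throughout, given that $r(t_w)<r_B$.

In (III), the basin threshold $r_B$ is any fixed number in $(0,1)$. In (I) and (II) it tends to a limit $\bar r>\rho$, which may be infinite in (II). We require $N\ln r_B\le-c_0$ for some constant $c_0>0$, which allows the threshold used in Ref. [8].

## IV. Off-equilibrium Dynamics

### A. Threshold radius

Let $k(\xi,\xi')$ be the density of accepted moves, and let $a(r)=[1+m(r)]/2$. For large $N$ at fixed $r/\ell$, Appendix A gives

$$\frac{k(\xi,\xi+\Delta)}{h(\xi)}\to\begin{cases}e^{a(r)\Delta},&\Delta<0,\\ e^{-[b(r)-a(r)]\Delta},&\Delta>0.\end{cases} \tag{7}$$

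Away from the wall, the probabilities of raising and lowering the energy thus have ratio $P_\uparrow/P_\downarrow\to a/(b-a)$. Accepted moves drift outwards where

$$g(r)=1+m(r)-b(r)$$

is positive, and inwards where it is negative. Note that $\mu=g(\rho)/m(\rho)$.

The threshold of Refs. [5,8], called the attractor in Ref. [9], is defined by $P_\uparrow=P_\downarrow$. For the funnel with $1<b<2$, solving $g=0$ gives

$$r_{\rm th}=\frac{\delta\sqrt N}{2}\sqrt{\frac{b(2-b)}{b-1}}, \tag{8}$$

whenever this is smaller than 1. The threshold then lies at an extensive energy and is proportional to $\delta$.

Reference [8] instead obtains the value $(2-b)^{1/[N(b-1)]}$, independent of $\delta$. The angular integral in its Appendix B uses the measure $d\cos\vartheta$ without the weight $\sin^{N-3}\vartheta$. That weight matters at large $N$, and Eq. (2) includes it.

### B. Residence times and correlations

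Let $\mathsf{Be}(p,q)$ and $\mathsf{Ga}(p)$ be independent beta and gamma variables. For $\theta>0$, define

$$\Phi_{\mu,\theta}(w)=\frac{\Gamma(1-\mu+\theta)}{\Gamma(1-\mu)\Gamma(\theta)}\int_0^1\frac{v^{\theta-\mu}(1-v)^{\theta-1}}{(v+w)^{\theta}}\,dv . \tag{9}$$

This function decays as $w^{-\theta}$. For $\mu>0$, the substitution $u=(v+w)/(1-v)$ shows that $\Phi_{\mu,\mu}=H_\mu$.

**Theorem 1.** In each of the limits (I)–(III),

$$\frac{\tau(r(t_w))}{t_w}\to\mathsf X=\frac{\mathsf{Be}(1-\mu,A)}{\mathsf{Ga}(A)}\quad\text{in law}, \tag{10}$$

$$\Pi_C\to\Phi_{\mu,A},\qquad Q\to\Phi_{\mu,\theta}\quad\text{with}\quad\theta=\frac{\mu+\sqrt{\mu^2+4B}}2 . \tag{11}$$

In (I) and (II), $r(t_w)/\rho\to1$ in probability.

The theorem holds for either sign of $\mu$. In (I) it gives the energy, $E(t_w)/N\to V(\rho)$.

The overlap $Q$ has no counterpart in the SM, which lacks a metric. Each accepted move turns the tracer by an angle of cosine $(1-m)/(1+m)$. In (III) this cosine vanishes, and $Q$ and $\Pi_C$ have the same limit. In (I) and (II) the direction is remembered over several moves, and $\mu<\theta<A$.

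## V. Trap-like Behavior

Whether the tracer leaves its basin depends on the accumulated drift

$$G(r)=\int_\rho^r g(r')\,\frac{dr'}{r'} .$$

**Theorem 2.**

(i) If $\mu\le0$, then $\Pi_B\to1$ in all three limits.

(ii) If $\mu>0$, then $\Pi_B\to H_\mu$ in (III). The same holds in (I) and (II) if $G>0$ on $(\rho,\bar r]$.

(iii) In (I) and (II), if $G(r)<0$ for some $r\in(\rho,\bar r)$, then $\Pi_B\to1$.

Following Ref. [8], we speak of entropic aging (EA) for $\mu\le0$ and of thermal activation (TA) for $\mu>0$.

### A. The funnel

In (III), Theorem 2 gives $\Pi_B\to H_{2-\beta/\beta_c}$ for $\beta_c<\beta<2\beta_c$. This proves the law observed in Ref. [8], for every $N\ge2$, step size and threshold.

In (I) and (II), the exponent is instead

$$\boxed{\;\mu(s)=1-\frac{\beta/\beta_c-1}{m},\qquad \operatorname{artanh}m-\frac m2=s\;} \tag{12}$$

It does not depend on the step size, and it increases strictly with $s$. For $1<b<2$ it changes sign at

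$$s_*=\operatorname{artanh}(b-1)-\frac{b-1}2 .$$

Suppose that $r_{\rm th}<1$. For $s<s_*$ the tracer is still outside $r_{\rm th}$ and ages entropically. For $s>s_*$, the choice $r_B=r_{\rm th}$ satisfies (ii), so $\Pi_B\to H_{\mu(s)}$. As $s$ grows, the exponent takes every value between $0$ and $2-b$. At large $s$,

$$2-b-\mu\simeq\frac2e\,(b-1)\,t_w^{-2/N}.$$

The theorem also covers the threshold of Ref. [8], for which $r_B\to1$. Since $dS/d\ln r=-m$, in (I) we have

$$G(1)=\int_{S(m(1))}^s\mu(s')\,ds'.$$

The function $G$ is concave in $\ln r$. Hence $\Pi_B\to H_{\mu(s)}$ if this integral is positive, and $\Pi_B\to1$ if it is negative. In (II), case (iii) applies for every $s$, so this threshold shows no trap behavior on any exponential time scale.

These formulas suggest why the running of the exponent was not seen. For $N=10$ and $t_w=10^7$, Eq. (12) gives $m\approx0.97$, so $\mu$ is very close to $2-b$. For $N=100$, $\delta=0.1$ and $b=1.5$, we find $r_{\rm th}\approx0.61$ and $s_*\approx0.30$. Activation then starts at $e^{Ns_*}\sim10^{13}$ steps, to exponential accuracy, far beyond the runs of Ref. [8].

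### B. Power-law wells

Take $V=(r^\alpha-1)/(\alpha\beta_c)$ with $\beta>\beta_c$, in limit (I). Then

$$\mu=1-\frac{(\beta/\beta_c)\rho^\alpha-1}{m(\rho)} . \tag{13}$$

For $\alpha>0$, the theorems apply while $\rho$ exceeds the equilibrium radius $(\beta_c/\beta)^{1/\alpha}$. The exponent increases with $s$ and tends to 1 as $\rho$ approaches this radius. Every such well, including the harmonic one, therefore has a window of arcsine aging at each temperature $0<T<1/\beta_c$.

For the Coulomb well, $\alpha=-1$,

$$\frac{dg}{d\ln r}=b-\frac{2m(1-m^2)}{1+m^2}>0,$$

because the fraction is smaller than 1. A TA regime exists if and only if $\beta/\beta_c<1+m(1)$. It comes first, and gives way to EA at a finite $s$.

## VI. Discussion & Conclusions

Local Metropolis dynamics in a single well obeys the arcsine law, with the exponent in Eq. (6). Local and global updates agree at fixed $N$ because the tracer eventually comes much closer to the center than one step length. At any finite $s=N^{-1}\ln t_w$, its distance from the center is comparable to the step, and the two dynamics differ.

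As in the REM [2], the exponent depends on the time scale. Here this dependence comes from the geometry of the moves, with no disorder. Table I summarizes the regimes.

**Table I.** Regimes met as $s$ increases in limit (I), for $\beta>\beta_c$. The stage in parentheses occurs when $\beta/\beta_c>1+m(1)$.

| Well | Condition | Sequence |
|---|---|---|
| $\alpha>0$ | outside the equilibrium radius | (EA), then TA with $\mu\to1$ |
| Funnel | $\beta<2\beta_c$ | (EA), then TA with $\mu\to2-\beta/\beta_c$ |
| Funnel | $\beta\ge2\beta_c$ | EA |
| Coulomb | $\beta/\beta_c<1+m(1)$ | TA, then EA |
| Coulomb | $\beta/\beta_c\ge1+m(1)$ | EA |

Our results are limit theorems, and we give no finite-$N$ error rates. We have not treated single-coordinate updates, the point $\beta=\beta_c$, or the borderline between cases (ii) and (iii).

The limiting process in the proofs is a self-similar Markov process, whose general theory is due to Lamperti and to Bertoin and Yor [11]. We identify its laws by the Mellin-transform argument of Kuznetsov and Pardo [12].

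## Appendix A: Estimates on the Transition Kernel

We regard functions of $r$ as functions of $\xi$. Positive constants $c,C$ may change from line to line, but do not vary along the limit considered. We write $\mathbb E$ for the average over trajectories, and

$$Lf(\xi)=\int k(\xi,\xi')\,[f(\xi')-f(\xi)]\,d\xi'$$

for the mean change of $f$ in one step.

**Slope and size of $h$.** Let $\kappa_N=I_{N/2}/I_{N/2-1}\in(0,1)$. The identity $uI_\nu'=\nu I_\nu+uI_{\nu+1}$ gives

$$m_N:=\frac{d\ln h}{d\xi}=1-\frac{2u}N\,[1-\kappa_N(u)]. \tag{A1}$$

For $N\ge2$, Amos's inequalities [13] state that

$$\sqrt{u^2+\tfrac{N^2}4}-\tfrac N2\le u\,\kappa_N(u)\le\sqrt{u^2+\tfrac{(N-1)^2}4}-\tfrac{N-1}2 .$$

Since $u/N=r^2/\ell^2$, at every radius we obtain

$$m(r)\le m_N\le\min\{1,\;m(r)+1/N\}. \tag{A2}$$

This proves Eq. (3). Debye's expansion [14] gives, locally uniformly in $y>0$,

$$\frac1\nu\ln I_\nu(\nu y)\to\sqrt{1+y^2}+\ln\frac y{1+\sqrt{1+y^2}} .$$

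At $y=2r^2/\ell^2$ we have $\sqrt{1+y^2}-y=m$, and the argument of the logarithm equals $(1-m)/(1+m)$. Equation (4) follows.

**Reduction to $b\ge b_0>1$.** In (I), choose $\rho_1<\rho$ with $b>1$ on $[\rho_1,1]$, and replace $b(r)$ by $b(\rho_1)$ for $r<\rho_1$. The two dynamics agree until the first visit to $r<\rho_1$. By Eq. (B1) below, applied to the modified dynamics, the probability of such a visit before $(1+w)t_w$ vanishes. We may thus assume $b\ge b_0>1$ everywhere.

**Global bounds.** The power series of $I_\nu$ has positive coefficients. The Cauchy–Schwarz inequality therefore gives

$$I_\nu(rr'/\delta^2)^2\le I_\nu(r^2/\delta^2)\,I_\nu(r'^2/\delta^2).$$

By Eq. (2), this means $q(\xi,\xi')\le e^{(\xi'-\xi)/2}\sqrt{h(\xi)h(\xi')}$. An outward move inside the ball is accepted with probability $\exp(-\int_\xi^{\xi'}b)$. Setting $a_N=(1+m_N)/2\in[\tfrac12,1]$, we get, for $\Delta>0$,

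$$k(\xi,\xi-\Delta)\le h(\xi)\,e^{-\int_{\xi-\Delta}^\xi a_N}, \tag{A3}$$

$$k(\xi,\xi+\Delta)\le h(\xi)\,e^{\int_\xi^{\xi+\Delta}(a_N-b)}\le h(\xi)\,e^{-(b_0-1)\Delta}. \tag{A4}$$

Because $0<m_N\le a_N$, these imply

$$k(\xi,\xi')\le h(\xi'),\qquad \int k(\xi,\xi')\,d\xi'\le Ch(\xi). \tag{A5}$$

**Local limit.** Define the *inner region* as follows:

- in (I), $\rho/2\le r\le1$;
- in (II), $\rho/2\le r\le K\ell$, for a large fixed $K$;
- in (III), $\xi\le-D$, for a large fixed $D$.

For bounded $\Delta$, the Gaussian factor in Eq. (2) is $\exp[-O(r^2/N\ell^2)]$. With Eq. (A2), this proves Eq. (7) uniformly on the inner region, for bounded $\Delta$ with $\xi+\Delta\le0$. In (III) the error vanishes as $\xi\to-\infty$, where $m(r)\to1$.

## Appendix B: Distribution of Residence Times

Let $\lambda=1/a+1/(b-a)$, with the constants $a=(1+m)/2$ and $b$ of Sec. III. Define the decreasing function

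$$X(\xi)=\frac1{\lambda t_wh(\xi)},$$

and define $\xi_w$ by $X(\xi_w)=1$. In all three limits, $X(0)\to0$ and $\xi_w\to-\infty$. In (I) and (II), Eq. (4) gives $e^{\xi_w/N}/\rho\to1$.

We call $\xi-\xi_w=O(1)$ the *window*. It is the region where $X$ is bounded away from $0$ and $\infty$. There, Eqs. (7), (A3) and (A4) show that $\tau/t_w=X[1+o(1)]$. They also show that an accepted move multiplies $X$ by $e^J$, where the limiting density of $J$ is

$$\frac{AB}{A+B}\times\begin{cases}e^{-AJ},&J>0,\\ e^{BJ},&J<0.\end{cases}$$

Here we used $A=a/m$ and $B=(b-a)/m$. Consequently,

$$\psi(z):=\mathbb E e^{zJ}-1=\frac{z(z-\mu)}{(A-z)(B+z)},\qquad \mathbb EJ=-\frac\mu{AB}.$$

### 1. The tracer is not too deep

Fix $0<z<1$ and let $f=(X^z-1)_+$. This function increases only through inward moves that land below $\xi_w$. By Eqs. (A5) and (A2),

$$t_wLf\le\frac1\lambda\int_{-\infty}^{\xi_w}X^{z-1}\,d\xi'\le\frac1{\lambda(1-z)\,m(\xi_w)}\le C .$$

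Write $X_n$ for the value of $X$ at time $n$. Initially $-\xi$ is a unit exponential, and $X(\xi)\le X(0)e^{-\xi}$. Hence $\mathbb EX_0^z\to0$.

The process $f-Cn/t_w$ is a supermartingale. For $x\ge2$, it follows that

$$\mathbb EX_n^z\le C\Big(1+\frac n{t_w}\Big),\qquad \mathbb P\Big(\max_{n\le vt_w}X_n\ge x\Big)\le\frac{C(1+v)}{x^z}. \tag{B1}$$

### 2. The tracer is not too shallow

Fix $\sigma>0$. Let $\langle\cdot\rangle$ denote the average at an independent geometric time in $\{0,1,\dots\}$ of mean $t_w/\sigma$. Summing the geometric series gives

$$\sigma\big[\langle f\rangle-\mathbb Ef(\xi_0)\big]=t_w\langle Lf\rangle . \tag{B2}$$

Choose $z_0$ with $\max(0,2-b_0)<z_0<1$. Then $z_0>\mu$. Define

$$W(\xi)=\exp\Big(z_0\int_\xi^{\xi_w}m(\xi')\,d\xi'\Big).$$

This function is decreasing and convex. By Eq. (A2), $X^{z_0}\le W\le1$ for $\xi\ge\xi_w$, and $W\le X^{z_0}$ for $\xi\le\xi_w$. Thus $\langle W\rangle\le C$ by Eq. (B1). Also, Eq. (A5) gives $t_wLW\ge-C$ for $\xi\le\xi_w$.

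On the inner region, Eqs. (7) and (A4) give

$$\frac{LW}{hW}\ge z_0m\left[\frac1{a(a-z_0m)}-\frac1{(b-a)(b-a+z_0m)}\right]-o(1),$$

where $m,a,b$ are taken at the current radius. The wall only removes negative terms. The bracket has the sign of $z_0m-g$, and $z_0m-g\ge b_0-2+z_0>0$. Hence $LW\ge c\,hW$ on the inner region. In (I), this covers all $\xi\ge\xi_w$.

In (III), replace $W(\xi)$ by $W(\min(\xi,-D))$. This does not decrease $LW$ for $\xi\le-D$. On the compact interval $[-D,0]$, the new function is at its minimum and the kernel is continuous and positive. So $LW\ge c\,hW$ holds there too.

In (II), we still need the region $r\ge K\ell$. Take $K$ so large that $K\ell>2\rho$ and $m_N\le(b-1)/2$ for $r\ge K\ell/2$. Write $k_\pm=k(\xi,\xi\pm\Delta)$. In Eq. (2), the Gaussian factor is smaller for the outward move, so

$$k_+\le e^{-(b-1)\Delta/2}\,k_-\qquad(0<\Delta\le N).$$

Convexity of $W$ and Eq. (A4) now yield

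$$LW\ge\int_0^N(k_--k_+)\,[W(\xi-\Delta)-W(\xi)]\,d\Delta-C\,hW e^{-(b-1)N}.$$

For $\Delta\le\ell\le1$ we have $k_-\ge ch$ and $W(\xi-\Delta)-W(\xi)\ge z_0m(r)\Delta W$, with $m(r)\ge\ell^2/5$. Since $\ln\ell=o(N)$, we conclude that $LW\ge c\,\ell^5hW$ in this region.

Now insert $W$ into Eq. (B2), and use $t_whW\ge X^{z_0-1}/\lambda$ for $\xi\ge\xi_w$. This gives $\langle X^{z_0-1}\rangle\le C$, except that in (II) the region $r\ge K\ell$ is only known to contribute at most $C\ell^{-5}=e^{o(N)}$. In that region $X\le e^{-cN}$, so its contribution to $\langle X^p\rangle$ vanishes for each $p>z_0-1$. In all three limits, therefore,

$$\langle X^p\rangle\le C_p\qquad\text{for }z_0-1<p<1. \tag{B3}$$

### 3. Identification of the limit

We use the following uniqueness argument [12].

**Lemma 1.** Let $M(z)=\mathbb EZ^z$, with $Z>0$, be finite on an open vertical strip that contains $0$ and has width greater than 1. Let $M_*$ be analytic and free of zeros there, with $M_*(0)=1$ and $1/M_*=O(e^{3\pi|\mathrm{Im}\,z|/2})$ on closed substrips. If $M$ and $M_*$ obey the same recursion $M(z)=R(z)M(z-1)$, then $M=M_*$.

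*Proof.* The ratio $M/M_*$ has period 1, so it extends to an entire function. Since $M$ is bounded on closed substrips, the ratio grows more slowly than $e^{2\pi|\mathrm{Im}\,z|}$. All its Fourier coefficients except the constant one therefore vanish. ∎

By Eq. (B3), the laws of $X$ at the geometric time are tight on $(0,\infty)$. Let $M$ be the Mellin transform of a subsequential limit.

Take $z_0<\mathrm{Re}\,z<1$. Since $a_N-m_N\mathrm{Re}\,z\ge(1-\mathrm{Re}\,z)/2$, Eqs. (A3) and (A4) give

$$|t_wLX^z|\le CX^{\mathrm{Re}\,z-1}$$

everywhere. In the window, dominated convergence gives $t_wLX^z=[\psi(z)+o(1)]X^{z-1}$. Equation (B3) provides uniform integrability, so Eq. (B2) becomes

$$\sigma M(z)=\psi(z)\,M(z-1). \tag{B4}$$

The variable $\mathsf X$ of Eq. (10) has moments

$$\mathbb E\mathsf X^z=\frac{\Gamma(1+B)}{\Gamma(1-\mu)\Gamma(A)}\,\frac{\Gamma(1-\mu+z)\,\Gamma(A-z)}{\Gamma(1+B+z)} . \tag{B5}$$

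The function $M_*(z)=\sigma^{-z}\Gamma(1+z)\,\mathbb E\mathsf X^z$ solves Eq. (B4). It has neither zeros nor poles for $z_0-1<\mathrm{Re}\,z<1$. By Stirling's formula, it decays as $e^{-\pi|\mathrm{Im}\,z|}$ times a power.

Lemma 1 gives $M=M_*$. Thus $X$ at the geometric time converges in law to $\mathsf e\mathsf X/\sigma$, where $\mathsf e$ is an independent unit exponential.

To pass to a deterministic time, let $f$ be continuous with compact support in $(0,\infty)$. Equation (A5) gives $|Lf(X)|\le C/t_w$. The interpolated functions $v\mapsto\mathbb Ef(X_{vt_w})$ are therefore uniformly bounded and uniformly Lipschitz. We have just shown that every subsequential limit has the same Laplace transform as $v\mapsto\mathbb Ef(v\mathsf X)$. The two functions coincide, and $v=1$ gives Eq. (10).

In particular $\xi(t_w)-\xi_w$ is tight, so $r(t_w)/\rho\to1$ in (I) and (II).

## Appendix C: Calculation of the Aging Functions

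At time $t_w$ the tracer is in the window. For each fixed $j$, the next $j$ accepted moves therefore converge jointly in law to the following process. After $n$ moves, $X=\mathsf Xe^{Y_n}$, where $Y_n$ is a sum of $n$ independent copies of $J$. The subsequent waiting time, in units of $t_w$, is $\mathsf Xe^{Y_n}\mathsf e_n$, with independent unit exponentials $\mathsf e_n$.

For $0\le\kappa\le1$, let $\mathsf n$ be independent of this process, with $\mathbb P(\mathsf n\ge j)=\kappa^j$. Define

$$\mathsf T_\kappa=\sum_{n=0}^{\mathsf n}\mathsf e_ne^{Y_n}.$$

For $\kappa<1$, if $n(w)$ counts the moves of the limiting process up to time $w$, then $\mathbb E\kappa^{n(w)}=\mathbb P(\mathsf X\mathsf T_\kappa>w)$.

**Lemma 2.** Suppose that $\kappa<1$ or $\mu>0$. Let $\theta$ be the positive root of $\theta(\theta-\mu)=(1-\kappa)AB$. Then $\mathbb P(\mathsf X\mathsf T_\kappa>w)=\Phi_{\mu,\theta}(w)$.

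*Proof.* We have $\mu\le\theta\le A$, and

$$1-\kappa\,\mathbb Ee^{zJ}=\frac{(\theta-z)(\theta-\mu+z)}{(A-z)(B+z)} .$$

This is positive for $0<z<\theta$. For such $z$, the $z$th moments of the terms of $\mathsf T_\kappa$ decay geometrically. Also $\mathsf T_\kappa\ge\mathsf e_0$. Hence $M(z)=\mathbb E\mathsf T_\kappa^z$ is finite for $-1<\mathrm{Re}\,z<\theta$.

Write $\mathsf T_\kappa=\mathsf e_0+Z$. With probability $\kappa$, $Z$ is $e^J$ times an independent copy of $\mathsf T_\kappa$, and otherwise $Z=0$. For $0<\mathrm{Re}\,z<\theta$, integration by parts in $\mathsf e_0$ gives $M(z)=\mathbb EZ^z+zM(z-1)$. That is,

$$(1-\kappa\,\mathbb Ee^{zJ})\,M(z)=z\,M(z-1).$$

Lemma 1 and Stirling's formula then identify

$$M(z)\propto\frac{\Gamma(1+z)\,\Gamma(1+B+z)\,\Gamma(\theta-z)}{\Gamma(A-z)\,\Gamma(1-\mu+\theta+z)} .$$

Multiplying by Eq. (B5) gives the Mellin transform of $\mathsf e\,\mathsf{Be}(1-\mu,\theta)/\mathsf{Ga}(\theta)$. This variable exceeds $w$ with probability $\mathbb E[1+w/\mathsf{Be}(1-\mu,\theta)]^{-\theta}$, which is Eq. (9). ∎

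For $\kappa=0$ the root is $\theta=A$, which gives the limit of $\Pi_C$.

For $Q$, condition on the radii and on the acceptance times. Acceptance depends only on radii, so each accepted move $r\to r'$ draws a new direction from a von Mises–Fisher law centered on the old one. The mean of that law is $\kappa_N(rr'/\delta^2)$ times the old direction. Hence $Q$ is the expected product of these factors over the accepted moves.

Each factor lies in $[0,1]$. In the window it tends to $\kappa=(1-m)/(1+m)$. This follows from Eqs. (A1) and (A2) in (I) and (II), and from $\kappa_N(u)\to0$ as $u\to0$ in (III). Keeping only the first $j$ factors changes $Q$ by at most $\kappa^j+o(1)$. Letting $j\to\infty$ gives $Q\to\mathbb E\kappa^{n(w)}$.

Finally, $(1-\kappa)A=1$, so the root in Lemma 2 solves $\theta(\theta-\mu)=B$. This completes the proof of Theorem 1.

## Appendix D: Return to the Threshold

Let $\xi_B=N\ln r_B$. Since $\xi_B-\xi_w\to\infty$, the event $r(t_w)<r_B$ has probability tending to 1. Moreover, any fixed number of further moves stays inside the basin with probability tending to 1.

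**Case (i).** For $\mu\le0$ we have $\mathbb EJ\ge0$, so $\sum_n\mathsf e_ne^{Y_n}=\infty$ almost surely. The number of moves in a time $wt_w$ is therefore tight, and $\Pi_B\to1$.

For the other two cases, fix a small $\epsilon\neq0$ and set

$$F(\xi)=\int_{\xi_w}^\xi(g+\epsilon)\,d\xi'.$$

Apply the limiting kernel (7) to a primitive of $e^{-F}$, with coefficients frozen at the current radius. Since $g=2a-b$, the result is $he^{-F}\Lambda$, where

$$\Lambda=\frac1{(b-a)(a+\epsilon)}-\frac1{a(b-a-\epsilon)} . \tag{D1}$$

The two terms come from outward and inward moves, respectively. On the inner region, $\Lambda$ is bounded away from zero and its sign is opposite to that of $\epsilon$.

For $0<v<\Delta$, Eqs. (A2)–(A4) provide integrable majorants:

$$k(\xi,\xi-\Delta)\,e^{-F(\xi-v)}\le he^{-F}\,e^{-(b_0-1)v-(\Delta-v)/2}\qquad(\epsilon<0), \tag{D2}$$

$$k(\xi,\xi+\Delta)\,e^{-F(\xi+v)}\le he^{-F}\,e^{-v/4-(b_0-1)(\Delta-v)}\qquad(\epsilon>0). \tag{D3}$$

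Here $he^{-F}$ is evaluated at $\xi$. We used $a_N-g\ge b_0-1$ and $a_N-b-g\le-1/4$.

**Case (ii).** In (I) and (II), the hypotheses imply that the average of $g$ over $[\ln\rho,\ln r]$ is bounded below by a positive constant for $r\in(\rho,\bar r]$. In (II) they also force $\bar r/\ell<\infty$, and we choose the inner region to contain $\bar r$. In (III), $g\to2-b>0$ as $\xi\to-\infty$. In each limit, we can thus choose $\epsilon<0$ so that

$$F(\xi)\ge c(\xi-\xi_w)-C\qquad\text{on }[\xi_w,\xi_B]. \tag{D4}$$

Set $U=0$ for $\xi\ge\xi_B$, and

$$U(\xi)=\int_\xi^{\xi_B}e^{-F}\,d\xi'+K_1e^{-F(\xi_B)}\qquad\text{for }\xi<\xi_B .$$

We claim that, for a large constant $K_1$,

$$LU\le-c\,he^{-F}\qquad\text{on }[\xi_w,\xi_B). \tag{D5}$$

Outward moves only decrease $U$, so we may discard those longer than a large constant. Inward moves are controlled by Eq. (D2). For $\xi\le\xi_B-D_1$, with $D_1$ a large constant, the claim then follows from Eq. (D1), for any $K_1\ge0$.

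For $\xi_B-D_1<\xi<\xi_B$, inward moves contribute at most $Che^{-F}$, independently of $K_1$. Moves into $[\xi_B,\xi_B+c_0]$ contribute at most $-cK_1he^{-F}$. Taking $K_1$ large proves Eq. (D5).

Since $F'\le m(r)\le m_N$, we have $he^{-F}\ge1/(\lambda t_w)$ on $[\xi_w,\xi_B)$. Also $U\ge c$ below $\xi_w$, and Eq. (D4) gives $U(\xi_w+y)\le Ce^{-cy}$.

Start from any $\xi\ge\xi_w+y$, and let $T$ be the exit time from $[\xi_w,\xi_B)$. Optional stopping gives

$$\frac{\mathbb ET}{t_w}+\mathbb P(\text{exit below }\xi_w)\le Ce^{-cy}. \tag{D6}$$

Because $\mu>0$, we have $Y_j\to-\infty$. For any fixed $y$, the tracer therefore lies above $\xi_w+y$ after $j$ moves, with probability tending to 1 as $j\to\infty$. By Eq. (D6), the remaining time to reach the threshold, divided by $t_w$, is small in probability when $y$ is large.

Take first the limit (I), (II) or (III), then $j\to\infty$, then $y\to\infty$. The time to leave the basin, divided by $t_w$, converges in law to $\mathsf X\mathsf T_1$. Lemma 2 with $\kappa=1$ gives $\Pi_B\to\Phi_{\mu,\mu}=H_\mu$.

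**Case (iii).** Let $r_1\in(\rho,\bar r)$ satisfy $G(r_1)<0$, and set $\xi_1=N\ln r_1$. Choose the inner region to contain $r_1$. For small $\epsilon>0$,

$$\frac{F(\xi_1)}N\to G(r_1)+\epsilon\ln\frac{r_1}\rho<0 .$$

Fix $y>0$ and a large $D_1$. Set $U(\xi)=\int_{\xi_w-y-D_1}^\xi e^{-F}d\xi'$ above the lower limit of integration, and $U=0$ below it. Discard inward moves longer than $D_1$, which only decrease $U$. Equations (D1) and (D3) give $LU\le0$ on $[\xi_w-y,\xi_1)$. The wall only removes positive terms.

Now $U$ is bounded in the window, while $U(\xi_1)\to\infty$. By optional stopping, the probability of reaching $\xi_1$ before dropping below $\xi_w-y$ tends to zero. By Eq. (B1), the probability of dropping below $\xi_w-y$ before time $(1+w)t_w$ is arbitrarily small for large $y$. Hence $\Pi_B\to1$, which completes the proof of Theorem 2.
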